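\documentclass[a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}
\setlist{leftmargin=24pt}
\setlist[enumerate]{label=(\roman*)}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\hh}{\mathfrak h}
\newcommand{\Id}{\mathbf 1}
\newcommand{\eu}{\mathrm e}
\newcommand{\iu}{\mathrm i}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\step}[1]{\smallskip\noindent\textsl{#1}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Ind}{Ind}
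\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\title[Optimal Parseval frames of magnetic Wannier functions]{Parseval frames of magnetic Wannier functions\\ at arbitrary flux: optimal number and optimal decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{hyperref}

\begin{document}

\begin{abstract}
For a gapped quantum system in a magnetic field, we ask how few and how well localized the Wannier functions in a Parseval frame for the occupied states can be. Cornean, Monaco and Moscolari constructed such frames in two dimensions, for fluxes close to a rational one and with an unspecified exponential rate.

We treat every uniform field in dimension $d\le3$, and every irrational one in any dimension. If $\rho$ is the number of states per unit cell, the least number of generators is $\rho$ when the Chern numbers vanish, and $\lfloor\rho\rfloor+1$ otherwise. These generators can be chosen \emph{exactly as localized as the Fermi projection}, with respect to any symmetric submultiplicative weight. The corresponding statement for compact support is false at every flux outside $2\pi\Z$.

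For systems without translation symmetry we obtain the same decay, and on the planar lattice we determine the least number of functions per site. The main tool is an Oka principle for partial isometries in weighted algebras which are not inverse-closed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Effective lattice models of an insulator are obtained by expanding the occupied states in a family of localized functions. The number of these functions per unit cell fixes the size of the model, and their decay governs the range of its couplings. One would like to optimize both.

If the system is \emph{periodic}, the occupied states form a vector bundle over the Brillouin torus. For $m$ bands in dimension $d\le3$, either this bundle is trivial and $m$ exponentially localized functions generate an orthonormal basis, or $m+1$ functions are necessary and sufficient to generate a Parseval frame \cite{Ku,AK}. The theory of holomorphic bundles gives access to the rate of decay.

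A magnetic field with \emph{irrational} flux destroys this bundle. Cornean, Monaco and Moscolari \cite[Thm.~4.1]{CMM} treated two-dimensional Hofstadter-like Hamiltonians in a field $b_0+\epsilon$, where $b_0\in2\pi\mathbb Q$ and $\epsilon$ is small. If a spectral island consists of $m$ bands at $b_0$, they obtain a Parseval frame made of the magnetic translates of $m+1$ exponentially localized vectors, and an orthonormal basis with $m$ generators when the Chern number is zero. The admissible $\epsilon$ depends on $b_0$, and the exponential rate is reduced at several stages of the construction.

Our first goal is the sharp, non-perturbative form of this result, Theorem~\ref{thm:main}. It has no smallness assumption, it gives the exact number of generators, and it loses nothing in the decay: if the kernel of the Fermi projection is summable against a weight such as $\eu^{\kappa|n|}$, then the generators are summable against the \emph{same} weight. No Parseval frame can do better. One may hope that, likewise, a projection of finite range always has a minimal frame with compact support. Theorem~\ref{thm:compact} disproves this.

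Our second goal is to dispense with translation symmetry, so that disorder and non-uniform fields are allowed. This is done in Theorem~\ref{thm:nonper}.

\subsection{Comparison with the literature}

Perturbative constructions of magnetic Parseval frames have been extended beyond \cite{CMM} to bands without a global gap \cite{CHP,CPT}, and in \cite{CHP} also to non-constant fields and all $d\ge2$. Ludewig and Thiang \cite{LT} and Bourne and Mesland \cite{BM} translate the existence of rapidly decaying Wannier frames into a question about projective modules. For irrational noncommutative tori that question is answered by theorems of Rieffel \cite{R88}. We use them in the same way as Jakobsen and Luef \cite{JL} did to count the windows of Gabor frames. The rational case parallels \cite{ETV}; see \cite{DLT,CKP} for obstructions in the Gabor setting. Thus the count in Theorem~\ref{thm:main}, taken without the statement on decay, is an application of known $K$-theory.

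Our main contribution is that this count is attained with optimal decay. For periodic operators, Auckly and Kuchment \cite{AK} point out that the Oka--Grauert principle gives the full open strip of analyticity of the Bloch projections. We know of no such result at irrational flux or without translation symmetry. The difficulty is that exponentially weighted algebras are not inverse-closed \cite{Gr}, so that orthonormalization by the inverse square root of a Gram matrix generally lowers the rate. The known upgrades from polynomial to exponential localization \cite{LS,Bols} yield some positive rate.

Our starting point is the noncommutative Oka principle of Bost \cite{Bost}, which concerns idempotents and invertible elements. Section~\ref{sec:linear} proves the variant that we need, by the slicing and gluing method of Cartan \cite{Ca} and Bost, and we claim no novelty for that method. By itself it would give a pair of dual frames. The new step, in Section~\ref{sec:isometric}, is to respect the involution, as Parseval frames and orthonormal bases require.

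Without translation symmetry, Bols \cite{Bols} recently proved that a projection on the planar lattice has an exponentially localized Wannier basis exactly when its Chern number vanishes. We use his theorem only in Theorem~\ref{thm:nonper}(iii), where we show that the basis can be given the decay of the projection. The eigenvalue count behind Theorem~\ref{thm:nonper}(i) goes back to Landau \cite{La}; for localized frames of nearly critical density compare \cite{BCL}.

Unlike those of \cite{CMM}, our results are existence statements. We claim neither a numerical algorithm nor bounds on the prefactors.

\subsection{Structure of the paper}

Section~\ref{sec:model} fixes the setting, and Sections~\ref{sec:cov} and~\ref{sec:noncov} state the results. Sections~\ref{sec:linear} and~\ref{sec:isometric} prove Theorem~\ref{thm:transfer}, from which all statements on decay follow. Sections~\ref{sec:count} and~\ref{sec:density} count the Wannier functions with and without translation symmetry, and Section~\ref{sec:example} contains the counterexample. The results that we quote are stated in Appendix~\ref{app}.

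\section{The reference model: localized projections}\label{sec:model}

Let $\hh$ be a separable Hilbert space. A bounded operator $A$ on $\ell^2(\Z^d;\hh)$, or between two spaces of this form, has blocks $A(\gamma,\gamma')$. Its $n$-th \emph{diagonal} $A_n$ is the operator which retains only the blocks with $\gamma-\gamma'=n$. Thus $\norm{A_n}=\sup_\gamma\norm{A(\gamma+n,\gamma)}\le\norm A$.

A \emph{weight} is a function $\omega\colon\Z^d\to[1,\infty)$ with $\omega(0)=1$, $\omega(-n)=\omega(n)$ and $\omega(n+n')\le\omega(n)\omega(n')$. It defines the submultiplicative, $*$-invariant norm
\[ \norm A_\omega:=\sum_{n\in\Z^d}\omega(n)\norm{A_n}. \]

\begin{definition}
A \emph{decay class} is a sequence $\Omega=(\omega_k)_{k\ge1}$ of weights such that $\eu^{\kappa|\cdot|}\le\omega_1\le\omega_2\le\cdots$ for some $\kappa>0$. An operator $A$ is \emph{of class $\Omega$} if $\norm A_{\omega_k}<\infty$ for all $k$. It is \emph{exponentially localized} if it is of some class, \emph{summable} if $\sum_n\norm{A_n}<\infty$, and of \emph{finite range} if only finitely many $A_n$ are non-zero.

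A \emph{Fermi-type projection} is a non-zero, exponentially localized orthogonal projection $P$ with $\sup_\gamma\Tr P(\gamma,\gamma)<\infty$.
\end{definition}

A constant sequence prescribes a single weight, which may be anisotropic and may contain polynomial or subexponential factors. The sequence $\eu^{\kappa_k|n|}$ with $\kappa_k\uparrow\kappa_*\le\infty$ expresses decay at every rate below $\kappa_*$. By the Cauchy--Schwarz inequality, the blocks of a Fermi-type projection are uniformly bounded in trace norm.

To a family $\{w_{\gamma,a}\}_{\gamma\in\Z^d,\,1\le a\le M}$ in $\ell^2(\Z^d;\hh)$ we associate the analysis operator
\[ V\colon\ell^2(\Z^d;\hh)\to\ell^2(\Z^d;\C^M),\qquad (V\psi)(\gamma)_a:=\langle w_{\gamma,a},\psi\rangle, \]
and we apply the above terms to the family when they apply to $V$. Explicitly,
\[ \norm V_\omega<\infty\quad\Longleftrightarrow\quad\sum_n\omega(n)\sup_{\gamma,a}\norm{w_{\gamma,a}(\gamma+n)}_\hh<\infty. \]
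The family is a \emph{Parseval frame} of $\Ran P$ if $V^*V=\sum_{\gamma,a}|w_{\gamma,a}\rangle\langle w_{\gamma,a}|=P$. It is orthonormal exactly when $VV^*=\Id$. A Parseval frame is never better localized than $P$, because
\begin{equation}\label{eq:converse}
\norm P_\omega\le\norm V_\omega^2 .
\end{equation}

A uniform magnetic field is a real antisymmetric $d\times d$ matrix $B$. We call it \emph{rational} if all its entries lie in $2\pi\mathbb Q$, and \emph{irrational} otherwise. The \emph{magnetic translations} and their duals are
\[ (\tau_\eta\psi)(\gamma):=\eu^{\iu\eta\cdot B\gamma/2}\psi(\gamma-\eta),\qquad (S_n\psi)(\gamma):=\eu^{-\iu n\cdot B\gamma/2}\psi(\gamma-n). \]
An operator is \emph{covariant} if it commutes with all $\tau_\eta$, or equivalently if $A_n=S_n\otimes A(n,0)$ for all $n$. The analysis operator is covariant exactly when $w_{\gamma,a}=\tau_\gamma w_a$, and the $w_a$ are then called \emph{generators}.

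Covariant operators carry the faithful trace per unit cell $\mathcal T(A):=\Tr A(0,0)$. The \emph{density} of a covariant Fermi-type projection is $\rho:=\mathcal T(P)>0$. Its \emph{Chern numbers} are
\[ \Ch_I(P):=\frac{(2\pi\iu)^k}{k!}\sum_{\sigma\in\mathfrak S_{2k}}\operatorname{sgn}(\sigma)\,\mathcal T\big(P\,[X_{i_{\sigma(1)}},P]\cdots[X_{i_{\sigma(2k)}},P]\big), \]
where $I=\{i_1<\dots<i_{2k}\}\subset\{1,\dots,d\}$, $k\ge1$, and the $X_j$ are the position operators.

\begin{remark}
By the Combes--Thomas estimate \cite{CT}, the projection onto an isolated spectral island of a Hofstadter-like Hamiltonian $H_b$ of \cite{CMM} is of Fermi type, for every $b$. After an on-site gauge transformation it is covariant with $B_{12}=b$. In the supercell representation used in \cite[Thm.~4.1]{CMM}, where $b=b_0+\epsilon$ and $qb_0\in2\pi\Z$, it is covariant with $B_{12}=q\epsilon$.

The choice $\hh=L^2([0,1)^d)$ covers bounded spectral islands of magnetic Schr\"odinger operators under the usual assumptions on the potentials \cite{CT,Si}. For a uniform field and periodic potentials, the projection is covariant once the unit cells are identified by magnetic translations.
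\end{remark}

\section{Covariant setting: results for arbitrary uniform fields}\label{sec:cov}

Our main result is the following.

\begin{theorem}\label{thm:main}
Assume that $d\le3$ or that $B$ is irrational. Let $\Omega$ be any decay class, and let $P$ be a covariant Fermi-type projection of class $\Omega$ and density $\rho$.
\begin{enumerate}
\item If all Chern numbers of $P$ vanish, then $\rho$ is an integer and $\Ran P$ has an orthonormal basis $\{\tau_\gamma w_a\}$ of class $\Omega$ with $\rho$ generators.
\item Otherwise, $\Ran P$ has a Parseval frame $\{\tau_\gamma w_a\}$ of class $\Omega$ with $\lfloor\rho\rfloor+1$ generators. The translates of the first $\lceil\rho\rceil-1$ generators are orthonormal, and they are orthogonal to the translates of the remaining one or two.
\item In both cases, no summable covariant Parseval frame of $\Ran P$ has fewer generators. In case \textup{(ii)}, no summable covariant orthonormal family in $\Ran P$ has more than $\lceil\rho\rceil-1$ generators.
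\end{enumerate}
\end{theorem}

By \eqref{eq:converse}, the decay is optimal as well.

\begin{remark}
The count improves on \cite{CMM} even in the perturbative regime. Suppose that the $m$ bands at $b_0$ have Chern number $c\ne0$. By the St\v reda formula (see e.g.\ \cite{CPT}), the density per supercell at $b_0+\epsilon$ is $\rho=m+qc\epsilon/2\pi$. For small $\epsilon$ with $c\epsilon<0$, it follows that $m$ generators suffice. For $c\epsilon>0$ one needs $m+1$, and $m$ of them, rather than $m-1$, can have orthonormal translates.
\end{remark}

The only fields excluded above are the rational ones in $d\ge4$. For them, the best bound in terms of $B$ and $\rho$ is as follows.

\begin{proposition}\label{prop:rational}
Let $B$ be rational, and let $N^2$ be the index of $\{n\in\Z^d:Bn\in2\pi\Z^d\}$ in $\Z^d$. Every covariant Fermi-type projection of class $\Omega$ has density $\rho\in N^{-1}\Z$, and its range has a covariant Parseval frame of class $\Omega$ with
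\[ M=\big\lceil\rho+\lfloor d/2\rfloor/N\big\rceil \]
generators. For each positive $\rho\in N^{-1}\Z$ there is a covariant Fermi-type projection of density $\rho$ for which no summable covariant Parseval frame has fewer.
\end{proposition}

If $P$ has finite range, Theorem~\ref{thm:main} gives generators that decay faster than every exponential. For $B=0$ and $\rho=1$ there is even a compactly supported generator (see e.g.\ \cite{LLG}). A magnetic field destroys this property.

\begin{theorem}\label{thm:compact}
Let $d=2$ and $B_{12}\notin2\pi\Z$. There is a covariant projection $P$ of finite range on $\ell^2(\Z^2;\C^2)$, with $\rho=1$ and zero Chern number, such that no single finitely supported vector generates a Parseval frame of $\Ran P$.
\end{theorem}

\section{Non-periodic setting: results without translation symmetry}\label{sec:noncov}

For a finite set $F\subset\Z^d$, let $\chi_F$ be its indicator function and $|\partial F|$ the number of lattice edges leaving it. The \emph{upper density} of $P$ is
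\[ \rho^+:=\limsup_{L\to\infty}\ \sup\big\{L^{-d}\Tr(\chi_\Lambda P\chi_\Lambda):\Lambda\text{ a cube of side }L\big\}. \]
The following condition implies $\rho^+\le M$:
\begin{equation}\label{eq:Hall}
\text{there is $C$ such that }\ \Tr(\chi_FP\chi_F)\le M|F|+C|\partial F|\ \text{ for all finite }F.
\end{equation}
An \emph{$M$-frame} for $P$ is a Parseval frame $\{w_{\gamma,a}\}_{\gamma\in\Z^d,\,1\le a\le M}$ of $\Ran P$. Zero vectors are allowed, so there are at most $M$ functions per site.

Suppose that $d=2$ and $\dim\hh<\infty$. Identify $\R^2$ with $\C$, and for $\zeta\notin\Z^2$ let $\Phi_\zeta$ be multiplication by $(\gamma-\zeta)/|\gamma-\zeta|$. The Chern number $\Ind(P)$ is the Fredholm index of $P\Phi_\zeta P$ on $\Ran P$. It does not depend on $\zeta$.

\begin{theorem}\label{thm:nonper}
Let $P$ be a Fermi-type projection of class $\Omega$, and let $M\ge1$ be an integer.
\begin{enumerate}
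\item In any dimension, if $\rho^+<M$ then $P$ has an $M$-frame of class $\Omega$. Conversely, if $P$ has an exponentially localized $M$-frame then \eqref{eq:Hall} holds, and so $\rho^+\le M$.
\item If $d=2$, $\dim\hh<\infty$ and $\Ind(P)\ne0$, then $P$ has an $M$-frame of class $\Omega$ if and only if $\rho^+<M$.
\item If $d=2$, $\dim\hh<\infty$ and $\Ind(P)=0$, then $P$ has an $M$-frame of class $\Omega$ if and only if \eqref{eq:Hall} holds. Its non-zero vectors can then be chosen to form an orthonormal basis.
\end{enumerate}
\end{theorem}

Outside the planar lattice setting, we do not decide the borderline case in which $\rho^+=M$ and \eqref{eq:Hall} holds. All our statements on decay come from the next result.

\begin{theorem}\label{thm:transfer}
Let $P$ and $Q$ be orthogonal projections of class $\Omega$ on $\ell^2(\Z^d;\hh)$ and $\ell^2(\Z^d;\hh')$. Let $V_0$ be a norm limit of finite-range operators, with $V_0^*V_0=P$ and $V_0V_0^*\le Q$. Then for every $\delta\in(0,1/2)$ there is $V$ of class $\Omega$ such that
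\[ V^*V=P,\qquad VV^*\le Q,\qquad\norm{V-V_0}<\delta. \]
If $V_0V_0^*=Q$, then $VV^*=Q$. If $P$, $Q$ and the approximants of $V_0$ are covariant, then $V$ can be chosen covariant.
\end{theorem}

We outline its proof. Exponential decay is encoded by a convex set $K\subset\R^d$, which plays the role of the set of allowed imaginary parts of the crystal momentum.
\begin{description}[leftmargin=4em]
\item[Step 1] Replace $V^*V=P$ by $V'V=P$, where $V'$ is a second unknown. Solve this equation on thin slices of $K$, and glue the solutions by factorizing the transition operators.
\item[Step 2] The adjoint exchanges two halves $K_+$ and $K_-=-K_+$ of $K$. A solution on $K_+$ and its mirror image on $K_-$ differ by a \emph{self-adjoint} transition operator. A symmetric factorization of this operator glues them to a solution with $V'=V^*$.
\item[Step 3] Pass from convex sets to general weights by a change of norm, and to sequences of weights by successive approximation.
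\end{description}

\section{Proof of Theorem~\ref{thm:transfer}: the Oka principle without involution}\label{sec:linear}

\subsection{Graded algebras}

A \emph{graded algebra} is a family of Banach spaces $\A_n$, $n\in\Z^d$, with associative bilinear products $\A_n\times\A_{n'}\to\A_{n+n'}$ of norm at most one. Let $\nu\colon\Z^d\to(0,\infty)$ be submultiplicative. The sequences $a=(a_n)$ with $\norm a_\nu:=\sum_n\nu(n)\norm{a_n}<\infty$ form a Banach algebra $\A^\nu$ under convolution. The truncations $a^{[R]}$ of $a$ to $|n|\le R$ converge to $a$ in $\A^\nu$.

A \emph{body} is a non-empty compact convex set $K\subset\R^d$, of any dimension. We put $h_K(n):=\max_{y\in K}y\cdot n$, and we write the index $K$ for $\nu=\eu^{h_K}$. If $L\subset K$, then $\A^K\subset\A^L$ and $\norm\cdot_L\le\norm\cdot_K$. If bodies $L_j$ decrease to $L$, then $h_{L_j}\downarrow h_L$ by compactness.

Let $p,q\in\A^\nu$ be idempotents. Inverses and power series in $q\A^\nu q$ are taken with $q$ as the unit. Let $G^\nu(q)$ be the group generated by the exponentials in $q\A^\nu q$. It is the identity component of the group of invertible elements. It acts on
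\[ X^\nu(p,q):=\{(v,v')\in q\A^\nu p\times p\A^\nu q:\ v'v=p\} \]
by $g(v,v'):=(gv,v'g^{-1})$. We omit $p$ and $q$ when they are clear.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item The orbits of $G^\nu$ are open in $X^\nu$.
\item If $\nu'\le\nu$, then $G^\nu$ is dense in $G^{\nu'}$.
\item If $\nu_j\downarrow\nu$ pointwise and $p,q\in\A^{\nu_1}$, then $\bigcup_jX^{\nu_j}$ is dense in $X^\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $(v,v'),(w,w')\in X^\nu$, the element $g:=wv'+(q-ww')(q-vv')$ satisfies $gv=w$ and $w'g=v'$. It tends to $q$ as $(w,w')\to(v,v')$.

(ii) Replace each factor $\eu^a$ by $\exp(qa^{[R]}q)$.

(iii) Given $(v,v')\in X^\nu$, let $a:=qv^{[R]}p$ and $a':=p(v')^{[R]}q$. They lie in $\A^{\nu_1}$, and $\norm{a'a-p}_\nu\to0$ as $R\to\infty$. For each large $R$, dominated convergence gives $j$ with $\norm{a'a-p}_{\nu_j}<1$. Then $(a,(a'a)^{-1}a')\in X^{\nu_j}$, and these pairs tend to $(v,v')$ in $X^\nu$.
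\end{proof}

An \emph{involution} is a family of conjugate-linear isometries $*\colon\A_n\to\A_{-n}$ with $a^{**}=a$ and $(ab)^*=b^*a^*$. Through $(a^*)_n:=(a_{-n})^*$ it maps $\A^K$ isometrically onto $\A^{-K}$. The next statement is a form of Cartan's lemma, with a symmetric addendum.

\begin{lemma}[Splitting Lemma]\label{lem:split}
Let $K_\pm$ be bodies whose union $K$ is convex, and let $L:=K_+\cap K_-$. Then $\A^K=\A^{K_+}\cap\A^{K_-}$. If $q\in\A^K$ is an idempotent, every $g\in q\A^Lq$ close enough to $q$ factorizes as
\[ g=g_-g_+,\qquad g_\pm\in G^{K_\pm}(q),\qquad\norm{g_\pm-q}_{K_\pm}\le2\norm q_K^2\norm{g-q}_L. \]
If there is an involution, $K_-=-K_+$, and $q,g$ are self-adjoint, then one can take $g_-=g_+^*$.
\end{lemma}

\begin{proof}
Write $h_\pm:=h_{K_\pm}$. Clearly $h_K=\max(h_+,h_-)$, which gives the first claim. The segment joining maximizers of $y\cdot n$ in $K_+$ and in $K_-$ lies in $K$, so it meets $L$. Hence $h_L=\min(h_+,h_-)$.

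Let $s(n)$ be $1$, $1/2$ or $0$ according as $h_+(n)$ is less than, equal to or greater than $h_-(n)$. For $x\in q\A^Lq$ put
\[ \Pi_+x:=q\,\big(s(n)x_n\big)_n\,q,\qquad\Pi_-x:=q\,\big((1-s(n))x_n\big)_n\,q. \]
Then $\Pi_+x+\Pi_-x=x$ and $\norm{\Pi_\pm x}_{K_\pm}\le\norm q_K^2\norm x_L$. If $\norm{g-q}_L$ is small, the map
\[ x\mapsto g-q-(\Pi_-x)(\Pi_+x) \]
is therefore a contraction of the closed ball of radius $2\norm{g-q}_L$ in $q\A^Lq$. Its fixed point $x$ gives the factors $g_\pm:=q+\Pi_\pm x$.

In the symmetric case $s(-n)=1-s(n)$, so $(\Pi_\pm x)^*=\Pi_\mp(x^*)$. The contraction then commutes with $*$. Its unique fixed point is self-adjoint, and $g_-=g_+^*$.
\end{proof}

\subsection{Induction on the dimension of the body}

\begin{proposition}\label{prop:Oka}
Let $L\subset K$ be bodies and $p,q\in\A^K$ idempotents. Then $X^K(p,q)$ is dense in $X^L(p,q)$.
\end{proposition}

\begin{proof}
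Consider the following assertions. Each is made for all graded algebras, all bodies $K$ of dimension at most $k$, all idempotents $p,q\in\A^K$ and all $y\in K$.
\begin{itemize}[leftmargin=3em]
\item[$(\mathrm S_k)$] Every $G^{\{y\}}$-orbit in $X^{\{y\}}$ meets $X^K$.
\item[$(\mathrm I_k)$] Two elements of $X^K$ in the same $G^{\{y\}}$-orbit lie in the same $G^K$-orbit.
\end{itemize}
They imply the Proposition. Indeed, let $x\in X^L$ and $y\in L$. By $(\mathrm S_d)$, the $G^{\{y\}}$-orbit of $x$ contains some $\tilde x\in X^K$. By $(\mathrm I_d)$ for $L$, we have $x=g\tilde x$ with $g\in G^L$. Now approximate $g$ by Lemma~\ref{lem:basic}(ii).

The assertion $(\mathrm S_0)$ is trivial. We assume $(\mathrm S_k)$, and prove $(\mathrm I_k)$ in Steps 1--2 and $(\mathrm S_{k+1})$ in Steps 3--4.

\step{Step 1: if $\dim K\le k$ and $g\in G^{\{y\}}(q)$ is an invertible element of $q\A^Kq$, then $g\in G^K(q)$.}
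Let $\mathcal L_n$ be the space of continuous $f\colon[0,1]\to M_2(\A_n)$ with $f(0)=f(1)$, normed by $\sup_t\sum_{i,j}\norm{f(t)_{ij}}$. This is a graded algebra. Elements of $\mathcal L^\nu$ are continuous loops in $M_2(\A^\nu)$. Conversely, a $C^1$ path $f$ in $M_2(\A^\nu)$ with equal endpoints lies in $\mathcal L^\nu$, because $\sup_t\norm{f_n(t)}\le\norm{f_n(0)}+\int_0^1\norm{\dot f_n(t)}\,dt$.

Let $R_t$ be the rotation matrix of angle $\pi t/2$. In $M_2(q\A^Kq)$ put
\[ r_t:=\diag(g,q)\,R_t\diag(g^{-1},q)\,R_t^{-1},\qquad e:=\diag(q,0),\qquad e_t:=r_ter_t^{-1}. \]
Since $r_0=\diag(q,q)$ and $r_1=\diag(g,g^{-1})$, the path $e_\bullet$ is an idempotent of $\mathcal L^K$. As $g$ is a product of exponentials in $q\A^{\{y\}}q$, there is a smooth path $c_t$ in $G^{\{y\}}(q)$ from $q$ to $g$. The paths
\[ u_t:=r_t\diag(c_t^{-1},0),\qquad u_t':=\diag(c_t,0)\,r_t^{-1} \]
begin and end at $e$. So $u,u'\in\mathcal L^{\{y\}}$, and $u'u=e$, $uu'=e_\bullet$.

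By $(\mathrm S_k)$ for $\mathcal L$ and the idempotents $e,e_\bullet$, the orbit of $(u,u')$ contains a pair $(v,v')$ in $\mathcal L^K$. It too satisfies $v'v=e$ and $vv'=e_\bullet$. Hence $r_t^{-1}v_t=\diag(b_t,0)$, where $b_t$ is a continuous path of invertible elements of $q\A^Kq$. The equality $v_0=v_1$ reads $b_0=gb_1$. Thus $t\mapsto b_0b_t^{-1}$ joins $q$ to $g$.

\step{Step 2: proof of $(\mathrm I_k)$.}
Let $(v,v')$ and $(w,w')=g(v,v')$ lie in $X^K$, with $g\in G^{\{y\}}(q)$. The idempotents $f:=q-vv'$ and $\tilde f:=q-ww'=gfg^{-1}$ belong to $\A^K$, and $(gf,fg^{-1})\in X^{\{y\}}(f,\tilde f)$. By $(\mathrm S_k)$ there is $c\in G^{\{y\}}(\tilde f)$ such that $cgf$ and $fg^{-1}c^{-1}$ lie in $\A^K$.

The element $c+ww'$ belongs to $G^{\{y\}}(q)$ and fixes $(w,w')$. So $\tilde g:=(c+ww')g\in G^{\{y\}}(q)$ still maps $(v,v')$ to $(w,w')$. Moreover
\[ \tilde g=wv'+cgf\in\A^K,\qquad\tilde g^{-1}=vw'+fg^{-1}c^{-1}\in\A^K. \]
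By Step 1, $\tilde g\in G^K(q)$.

\step{Step 3: comparing orbits at different points.}
Let $\dim K=k+1$ and $y_0\in K$. The map $a\mapsto a(y):=(\eu^{y\cdot n}a_n)_n$ is an isometric algebra isomorphism $\A^{\{y\}}\to\A^{\{0\}}$. If $J\subset K$ is a body and $a\in\A^J$, then $y\mapsto a(y)$ is continuous on $J$ by dominated convergence.

There is a continuous family $z_p(y)$, $y\in K$, of invertible elements of the unitization of $\A^{\{0\}}$ with $z_p(y)p(y_0)=p(y)z_p(y)$. To see this, divide $[y_0,y]$ into $r$ equal segments $[y_{i-1},y_i]$ and take the ordered product of the elements
\[ p(y_i)p(y_{i-1})+(1-p(y_i))(1-p(y_{i-1})). \]
For large $r$ these are close to $1$, uniformly in $y$. Define $z_q$ in the same way. Then
\[ \Theta_y(v,v'):=\big(z_q(y)^{-1}v(y)z_p(y),\ z_p(y)^{-1}v'(y)z_q(y)\big) \]
is a homeomorphism from $X^{\{y\}}(p,q)$ onto $X^{\{0\}}(p(y_0),q(y_0))$ which maps orbits onto orbits.

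For $x\in X^J$, the continuous map $J\ni y\mapsto\Theta_y(x)$ stays in one orbit, by Lemma~\ref{lem:basic}(i). Call this orbit the \emph{type} of $x$. The type does not change when $J$ is replaced by a smaller body. It is constant on $G^J$-orbits, hence locally constant on $X^J$. To prove $(\mathrm S_{k+1})$ we must show that every type occurs in $X^K$.

\step{Step 4: gluing the slices.}
Fix a type, and a linear functional $\ell$ which is not constant on $K$. For $t\in\ell(K)$, the slice $K\cap\{\ell=t\}$ has dimension at most $k$, so the type occurs on it by $(\mathrm S_k)$. By Lemma~\ref{lem:basic}(iii) it occurs on $K\cap\{|\ell-t|\le\delta_t\}$ for some $\delta_t>0$. By compactness there is a subdivision $t_0<\dots<t_r$ of $\ell(K)$ such that it occurs on each $K\cap\{t_i\le\ell\le t_{i+1}\}$.

Suppose that $x_\pm\in X^{K_\pm}$ have the given type, where $K_-:=K\cap\{\ell\le t_i\}$ and $K_+:=K\cap\{t_i\le\ell\le t_{i+1}\}$. The body $J:=K_+\cap K_-$ is a slice, so $(\mathrm I_k)$ gives $x_-=gx_+$ with $g\in G^J$. Choose $c\in G^{K_+}$ so close to $g$ in $\A^J$ that Lemma~\ref{lem:split} gives $gc^{-1}=g_-g_+$. Then
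\[ g_-^{-1}x_-=g_+c\,x_+ \]
belongs to both $X^{K_-}$ and $X^{K_+}$. It is therefore an element of $X^{K_-\cup K_+}$, of the given type. Induction on $i$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:transfer}: the Oka principle for partial isometries}\label{sec:isometric}

Let $\A$ be a graded algebra with an involution. For a weight $\omega$ and self-adjoint idempotents $p,q\in\A^\omega$, set
\[ Y^\omega:=\{v\in q\A^\omega p:\ v^*v=p\}. \]
If $K=-K$ is a body, then $\eu^{h_K}$ is a weight and we write $Y^K$.

\begin{proposition}\label{prop:iso}
Let $\omega'\le\omega$ be weights, and let $p,q\in\A^\omega$ be self-adjoint idempotents. Then $Y^\omega$ is dense in $Y^{\omega'}$.
\end{proposition}

\begin{proof}
\step{Step 1: if weights $\nu_j$ decrease pointwise to $\nu$ and $p,q\in\A^{\nu_1}$, then $\bigcup_jY^{\nu_j}$ is dense in $Y^\nu$.}
Given $u\in Y^\nu$, let $a:=qu^{[R]}p$. As in Lemma~\ref{lem:basic}(iii), for each large $R$ there is $j$ with $\norm{a^*a-p}_{\nu_j}<1$. The binomial series defines a self-adjoint element $(a^*a)^{-1/2}\in p\A^{\nu_j}p$. Then $a(a^*a)^{-1/2}$ lies in $Y^{\nu_j}$ and tends to $u$ in $\A^\nu$ as $R\to\infty$.

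\step{Step 2: reflection.}
Let $K=-K$ be a body with $p,q\in\A^K$. Let $L:=K\cap\{|y\cdot n|\le t\}$ for some $n$ and some $t\ge0$. We claim that $Y^K$ is dense in $Y^L$.

Put $K_+:=K\cap\{y\cdot n\ge-t\}$ and $K_-:=-K_+$. Their union is $K$ and their intersection is $L$. Let $u\in Y^L$. By Proposition~\ref{prop:Oka} there is $(v,v')\in X^{K_+}$ arbitrarily close to $(u,u^*)$ in $X^L$. In $q\A^Lq$ define
\[ g:=(v')^*v'+(q-vv')^*(q-vv'). \]
This element is self-adjoint and satisfies $gv=(v')^*$. It tends to $q$ as $(v,v')\to(u,u^*)$. By Lemma~\ref{lem:split}, $g=g_+^*g_+$ with $g_+\in G^{K_+}(q)$ close to $q$. The identity $gv=(v')^*$ now reads
\[ w:=g_+v=(v'g_+^{-1})^*. \]
The first expression lies in $\A^{K_+}$ and the second in $\A^{K_-}$, so $w\in q\A^Kp$. Also $w^*w=v'g_+^{-1}g_+v=p$. Hence $w\in Y^K$, and $w$ is arbitrarily close to $u$ in $\A^L$.

\step{Step 3: symmetric bodies.}
Now let $L=-L$ be any body in $K$. Enumerate $\Z^d=\{n_1,n_2,\dots\}$, and put
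\[ L_0:=K,\qquad L_j:=L_{j-1}\cap\{|y\cdot n_j|\le h_L(n_j)\}. \]
These bodies decrease to $L$. By repeated use of Step 2, $Y^K$ is dense in every $Y^{L_j}$. By Step 1 it is dense in $Y^L$.

\step{Step 4: the body of a weight.}
By subadditivity, $h(n):=\lim_{k\to\infty}k^{-1}\log\omega(kn)$ exists and $0\le h\le\log\omega$. The function $h$ is subadditive and $h(kn)=|k|h(n)$ for $k\in\Z$. It therefore extends to a seminorm on $\R^d$, so $h=h_K$ for a body $K=-K$.

We approximate $\eu^h$ by weights equivalent to $\omega$, a device similar to one used in \cite{GL}. Let
\[ \nu_j(n):=\inf_{k\in\Z^j}\ \omega\Big(n-\sum_{i\le j}k_in_i\Big)\exp\Big(\sum_{i\le j}|k_i|\big(h(n_i)+1/j\big)\Big). \]
These are weights, they decrease with $j$, and $\eu^h\le\nu_j\le\omega$. Since $\nu_j(n_i)\le\eu^{h(n_i)+1/j}$ for $j\ge i$, they converge pointwise to $\eu^h$. By the definition of $h$, for fixed $i$ and $j$ the quantity $\omega(kn_i)\eu^{-|k|(h(n_i)+1/j)}$ is bounded in $k\in\Z$. Submultiplicativity then gives $\omega\le C_j\nu_j$, so that $\A^{\nu_j}=\A^\omega$ with equivalent norms. Step 1 and dominated convergence yield:
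\begin{enumerate}[label=(\alph*)]
\item $Y^\omega$ is dense in $Y^K$;
\item $\norm a_{\nu_j}\to\norm a_K$ for every $a\in\A^\omega$.
\end{enumerate}

\step{Step 5: conclusion.}
Let $K'\subset K$ be the body of $\omega'$, and let $u\in Y^{\omega'}\subset Y^{K'}$. By (a) and Step 3, there is $w\in Y^\omega$ so close to $u$ in $\A^{K'}$ that
\[ g:=uw^*+(q-uu^*)(q-ww^*)\in q\A^{\omega'}q \]
satisfies $\norm{g-q}_{K'}<1/10$. By (b), $\norm{g-q}_\nu<1/10$ for some weight $\nu$ equivalent to $\omega'$. Consequently $U:=g(g^*g)^{-1/2}$ is a unitary element of $q\A^{\omega'}q$ with $\norm{U-q}_\nu<1$.

We have $gw=u$ and $g^*u=w$, so $g^*gw=w$ and $Uw=u$. The logarithmic series gives $U=\eu^a$, with $a\in q\A^{\omega'}q$ and $a^*=\log(U^{-1})=-a$. The elements $\exp(qa^{[R]}q)\,w$ belong to $Y^\omega$ and converge to $u$ in $\A^{\omega'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
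Regard all operators as acting on $\ell^2(\Z^d;\hh\oplus\hh')$. Let $\A_n$ consist of the bounded operators $A$ with $A=A_n$; in the covariant case take only the covariant ones. Let $p:=P$, $q:=Q$ and $\omega_0:=1$.

We first find an element of $Y^{\omega_0}$ near $V_0$. Choose $T$ of finite range so close to $V_0$ that $a:=QTP$ has the following properties: $x:=a^*a-P$ has operator norm less than one, and $W_0:=a(a^*a)^{-1/2}$ is within $\delta/2$ of $V_0$. Since $x$ is exponentially localized, there are $\beta>0$ and $r<1$ such that $\norm{\sum_n\eu^{y\cdot n}x_n}\le r$ for $|y|\le\beta$. Taking powers and then diagonals gives $\norm{(x^k)_n}\le r^k\eu^{-\beta|n|}$. So the binomial series for $(a^*a)^{-1/2}$ converges in $\A^{\omega_0}$, and $W_0\in Y^{\omega_0}$.

By Proposition~\ref{prop:iso}, choose successively $W_k\in Y^{\omega_k}$ with $\norm{W_k-W_{k-1}}_{\omega_{k-1}}<2^{-k-1}\delta$. For each $j$, the sequence $(W_k)_{k\ge j}$ is Cauchy in $\A^{\omega_j}$. Its limit $V$ lies in every $Y^{\omega_j}$, and $\norm{V-V_0}<\delta$. If $V_0V_0^*=Q$, the projection $Q-VV^*$ has norm less than $2\delta<1$, so it vanishes.
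\end{proof}

\section{Proof of Theorem~\ref{thm:main}: the number of generators}\label{sec:count}

Let $A_B$ be the $C^*$-algebra generated by the $S_n$ on $\ell^2(\Z^d)$. Since $S_nS_{n'}=\eu^{\iu n'\cdot Bn}S_{n'}S_n$, it is a noncommutative torus in its regular representation, and $\mathcal T$ is its canonical trace.

Enlarge $\hh$ to $\hh\oplus\ell^2(\N)$, and let $\mathcal K$ denote the compact operators on this space. Then $\mathfrak A:=A_B\otimes\mathcal K$ is the norm closure of the covariant finite-range operators with compact blocks. It contains $P$, the projections $E_M$ onto $\ell^2(\Z^d;\C^M)$, and the analysis operator of every summable covariant family. We write $P\precsim Q$ if $V^*V=P$ and $VV^*\le Q$ for some $V\in\mathfrak A$, and $P\sim Q$ if one can take $VV^*=Q$.

\begin{lemma}\label{lem:compare}
Assume that $d\le3$ or that $B$ is irrational.
\begin{enumerate}
\item Projections $P,Q\in\mathfrak A$ with $\mathcal T(P)<\mathcal T(Q)$ satisfy $P\precsim Q$.
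\item The Chern numbers of a covariant Fermi-type projection $P$ all vanish if and only if $P\sim E_M$ for some $M$. In that case $M=\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{bb:Rieffel} and \ref{bb:rational}, projections with the same class in $K_0(A_B)$ are equivalent. Together with \ref{bb:Elliott} this gives (ii).

If $B$ is irrational and $\mathcal T(P)<\mathcal T(Q)$, then by \ref{bb:Rieffel} the class $[Q]-[P]$ contains a projection $P'$. Hence $P\oplus P'\sim Q$. If $B$ is rational and $d\le3$, the bundle of $P$ has smaller rank than that of $Q$, so it embeds in it by \ref{bb:rational}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) By Lemma~\ref{lem:compare}(ii), $P\sim E_\rho$. Theorem~\ref{thm:transfer} gives a covariant $V$ of class $\Omega$ with $V^*V=P$ and $VV^*=E_\rho$. This is the analysis operator of the required basis.

(ii) Let $k:=\lceil\rho\rceil-1$ and $M:=\lfloor\rho\rfloor+1$, so that $k<\rho<M$. By Lemma~\ref{lem:compare}(i) and Theorem~\ref{thm:transfer}, there is a covariant $W$ of class $\Omega$ with $W^*W=E_k$ and $P_1:=WW^*\le P$. Then $W^*$ is the analysis operator of an orthonormal basis of $\Ran P_1$ with $k$ generators.

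The projection $P_2:=P-P_1$ is again of class $\Omega$, and $\mathcal T(P_2)=\rho-k<M-k$. The same two results give a covariant $V$ of class $\Omega$ with $V^*V=P_2$ and $VV^*\le E_{M-k}$. It provides the remaining $M-k$ generators.

(iii) A summable covariant Parseval frame with $M'$ generators gives $P\precsim E_{M'}$, hence $\rho\le M'$. If $\rho=M'$, the faithfulness of $\mathcal T$ forces $P\sim E_{M'}$, and the Chern numbers vanish. Likewise, a summable covariant orthonormal family with $k'$ generators gives $E_{k'}\precsim P$. Hence $k'\le\rho$, with equality only if the Chern numbers vanish.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rational}]
Put $s:=\lfloor d/2\rfloor$. By \ref{bb:rational}, $P$ corresponds to a bundle $\mathcal F$ of rank $N\rho$, and $E_M$ corresponds to $\mathcal E^{\oplus M}$, of rank $NM$. The stated $M$ is the least integer with $NM-N\rho\ge s$. So $P\precsim E_M$, and Theorem~\ref{thm:transfer} applies.

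For sharpness we may assume $s\ge1$, since for $s=0$ the bound $M'\ge\rho$ suffices. Take a line bundle $\mathcal J$ on $\T^d$ whose first Chern class $\xi$ has $\xi^s\ne0$, and put $\mathcal F:=\mathcal J^{\otimes k}\oplus\C^{N\rho-1}$. If $\mathcal F$ embedded in $\mathcal E^{\oplus(M-1)}$, its complement would have rank less than $s$. The component of degree $2s$ of its total Chern class $c(\mathcal E)^{M-1}(1+k\xi)^{-1}$ would then vanish. This component is a polynomial in $k$ with leading term $(-k\xi)^s$. As the cohomology of $\T^d$ has no torsion, it is non-zero for large $k$.

Finally, $\mathcal F$ corresponds to a projection in a matrix algebra over $A_B$. Approximate it by a self-adjoint covariant operator of finite range, and take the spectral projection near $1$. The result is an equivalent projection, which is exponentially localized by the Combes--Thomas estimate.
\end{proof}

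\section{Proof of Theorem~\ref{thm:nonper}: density and index}\label{sec:density}

Let $A$ be exponentially localized, with blocks uniformly bounded in trace norm. The Hilbert--Schmidt norms $\norm{A(\gamma+n,\gamma)}_2$ then decay exponentially in $n$. At most $(|n_1|+\dots+|n_d|)\,|\partial F|$ points $\gamma\in F$ have $\gamma+n\notin F$. Therefore
\begin{equation}\label{eq:leak}
\norm{(\Id-\chi_F)A\chi_F}_2^2\le C_A|\partial F|.
\end{equation}
This applies to $P$. It also applies to $V$ and $V^*$ when $V$ is an exponentially localized analysis operator, whose blocks have bounded rank. Comparing both traces below with $\norm{\chi_FV\chi_F}_2^2$, we get
\begin{equation}\label{eq:balance}
\big|\Tr(\chi_FV^*V\chi_F)-\Tr(\chi_FVV^*\chi_F)\big|\le C|\partial F|.
\end{equation}

\subsection{Arbitrary dimension}

\begin{proof}[Proof of Theorem~\ref{thm:nonper}\textup{(i)}]
The necessity of \eqref{eq:Hall} follows from \eqref{eq:balance} and $VV^*\le\Id$.

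Assume $\rho^+<M$. Tile $\Z^d$ by cubes $\Lambda_j$ of side $L$, with indicators $\chi_j$. Let $T_j:=\chi_jP\chi_j$ and $\theta:=3^{-d-1}$, and let $D_j$ be the spectral projection of $T_j$ for $(\theta,1]$. On that interval $1\le t+t(1-t)/\theta$. Moreover $\Tr(T_j-T_j^2)=\norm{(\Id-\chi_j)P\chi_j}_2^2$. So \eqref{eq:leak} gives, for large $L$ and all $j$,
\[ \rank D_j\le\Tr T_j+O(L^{d-1})\le ML^d. \]
Embed each $\Ran D_j$ isometrically in $\ell^2(\Lambda_j;\C^M)$. This defines a finite-range operator $J$ with values in $\ell^2(\Z^d;\C^M)$ and $J^*J=D:=\sum_jD_j$.

The positive operator $Z:=(\Id-D)P(\Id-D)$ satisfies $\norm{\chi_jZ\chi_j}\le\theta$, hence $\norm{\chi_iZ\chi_j}\le\theta$ for all $i,j$. The blocks between equal or touching cubes sum to an operator of norm at most $3^d\theta=1/3$. Since $D$ commutes with the $\chi_j$, the other blocks sum to an operator of norm at most $\sum_{|n|>L}\norm{P_n}$. Thus for large $L$
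\[ \norm{P-PDP}=\norm Z<1. \]
Hence $V_0:=JP(PDP)^{-1/2}$, with the inverse taken on $\Ran P$, is a norm limit of finite-range operators, and $V_0^*V_0=P$. Apply Theorem~\ref{thm:transfer} with $Q=\Id$ on $\ell^2(\Z^d;\C^M)$.
\end{proof}

\subsection{The planar lattice}

\begin{proof}[Proof of Theorem~\ref{thm:nonper}\textup{(ii)}]
By (i), it suffices to show that $\Ind(P)=0$ if $\rho^+=M$ and $P$ has an exponentially localized $M$-frame. Let $V$ be its analysis operator, and let $Q:=\Id-VV^*$ on $\ell^2(\Z^2;\C^M)$. We have
\begin{equation}\label{eq:phase}
|\Phi_\zeta(\gamma+n)-\Phi_\zeta(\gamma)|\le2|n|/|\gamma-\zeta|,
\end{equation}
so $V$ commutes with $\Phi_\zeta$ up to a compact operator. It follows that
\[ \Ind(P)+\Ind(Q)=\Ind(VV^*)+\Ind(Q)=\Ind(\Id)=0. \]

By \eqref{eq:balance} and $\rho^+=M$, there are squares $\Lambda$ of sides $L\to\infty$ with $\Tr(\chi_\Lambda Q\chi_\Lambda)=o(L^2)$. For fixed $R$, such a square contains a number of disjoint discs of radius $R$ which is proportional to $L^2$. So for every $R$ there is $\zeta\notin\Z^2$ such that $\Tr Q(\gamma,\gamma)\le1/R$ whenever $|\gamma-\zeta|\le R$. For these $\gamma$ we have $\norm{Q(\gamma+n,\gamma)}\le\norm{Q(\gamma,\gamma)}^{1/2}\le R^{-1/2}$. Using \eqref{eq:phase} for the other $\gamma$, we obtain
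\[ \norm{[Q,\Phi_\zeta]}\le2\sum_n\min\big\{\norm{Q_n},\ R^{-1/2}+|n|/R\big\}. \]
This is less than one for large $R$. Then $Q\Phi_\zeta Q$ is invertible on $\Ran Q$, so $\Ind(Q)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonper}\textup{(iii)}]
Necessity was proved in (i). Assume \eqref{eq:Hall}. By \ref{bb:Bols}, $\Ran P$ has an orthonormal basis $\{w_\alpha\}$ which is uniformly exponentially localized around centres $x_\alpha$. We may take these in $\Z^2$.

Each $w_\alpha$ has half of its squared norm within a fixed distance of $x_\alpha$. Since the local traces of $P$ are bounded, so is the number of centres at a site. Hence \eqref{eq:balance} applies to this basis, padded with zeros. It shows that the number $\mu(F)$ of indices $\alpha$ with $x_\alpha\in F$ satisfies $\mu(F)\le M|F|+C'|\partial F|$.

Tile the plane by squares of side $L\ge4C'$. Given a finite $F$, let $F'$ be the union of the tiles meeting $F$. Let $F''$ be obtained by adding to $F'$ the other tiles that share a side with it, and let $t$ be their number. Then
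\[ \mu(F)\le\mu(F')\le M|F'|+4C'Lt\le M|F''|, \]
and $F''$ lies within distance $3L$ of $F$. Hall's marriage theorem for locally finite bipartite graphs gives an injection $\alpha\mapsto(\gamma_\alpha,a_\alpha)\in\Z^2\times\{1,\dots,M\}$ with $|\gamma_\alpha-x_\alpha|\le3L$.

The operator $V_0:=\sum_\alpha|\delta_{\gamma_\alpha,a_\alpha}\rangle\langle w_\alpha|$ is exponentially localized, $V_0^*V_0=P$, and $Q:=V_0V_0^*$ is a coordinate projection. Theorem~\ref{thm:transfer} gives $V$ of class $\Omega$ with $V^*V=P$ and $VV^*=Q$. The non-zero vectors $V^*\delta_{\gamma,a}$ form the required basis.
\end{proof}

\section{Proof of Theorem~\ref{thm:compact}: failure of compact support}\label{sec:example}

Write $S_1:=S_{(1,0)}$, $S_2:=S_{(0,1)}$ and $\lambda:=\eu^{\iu B_{12}}\ne1$. Then $S_2\,g(S_1)=g(\lambda S_1)S_2$ for every Laurent polynomial $g$. A covariant finite-range operator has a unique expansion $\sum_jg_j(S_1)S_2^j$, where the $g_j$ are matrices of Laurent polynomials. We regard these as functions on the circle $|z|=1$.

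\subsection{Construction of the projection}

The vectors
\[ e(z):=\begin{pmatrix}1\\1+z\end{pmatrix},\qquad e^\perp(z):=\begin{pmatrix}-1-z^{-1}\\1\end{pmatrix} \]
are orthogonal, and both have squared norm $f(z):=3+z+z^{-1}\ge1$. The zeros of $f$ are negative real numbers, so $f$ and $\tilde f(z):=f(z/\lambda)$ have no common zero in $\C\setminus\{0\}$. Hence $r_1f+r_2\tilde f=1$ for some Laurent polynomials $r_1,r_2$. Taking real parts on the circle, we may assume that they are real there.

The identity persists if $(r_1,r_2)$ is replaced by $(r_1+t\tilde f,\,r_2-tf)$. For the continuous function $t=(1/(2f)-r_1)/\tilde f$, the new pair is $(1/(2f),1/(2\tilde f))$. Approximating this $t$ uniformly by real trigonometric polynomials, we may assume that $r_1,r_2>0$ on the circle. The Fej\'er--Riesz theorem now gives non-zero Laurent polynomials $\alpha,\beta$ with
\[ |\alpha|^2f+|\beta|^2\tilde f=1. \]

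Define $x\colon\ell^2(\Z^2)\to\ell^2(\Z^2;\C^2)$ by
\[ x:=e(S_1)\alpha(S_1)+e^\perp(S_1)S_2\,\beta(S_1)=x_0(S_1)+x_1(S_1)S_2, \]
where $x_0(z)=\alpha(z)e(z)$ and $x_1(z)=\beta(\lambda z)e^\perp(z)$. The cross terms in $x^*x$ vanish, so $x^*x=(|\alpha|^2f+|\beta|^2\tilde f)(S_1)=\Id$. Thus
\[ P:=\Id-xx^* \]
is a covariant projection of finite range. Its $K_0$ class is $[E_2]-[E_1]$, so it has density one and zero Chern number.

\subsection{Absence of a finitely supported generator}

A finitely supported generator would give $P=ww^*$, where $w=\sum_jw_j(S_1)S_2^j$ is a finite sum with $\C^2$-valued Laurent polynomials $w_j$. After multiplying $w$ on the right by a power of $S_2$, we may assume that $0\le j\le r$ and $w_0,w_r\ne0$. We compare coefficients in $xx^*+ww^*=\Id$.

The highest power of $S_2$ in $xx^*$ is the first, with coefficient $x_1(z)x_0(\lambda z)^*\ne0$. So $r\ge1$. The highest power in $ww^*$ is the $r$-th, with coefficient $w_r(z)w_0(\lambda^rz)^*\ne0$. Therefore $r=1$ and
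\[ w_1(z)w_0(\lambda z)^*=-x_1(z)x_0(\lambda z)^*. \]
For all but finitely many $z$ this matrix has rank one. Hence $w_1$ is parallel to $e^\perp$ and $w_0$ is parallel to $e$. Since the first component of $e$ is $1$, we have $w_0=ge$ for a Laurent polynomial $g$.

The coefficient of $S_2^0$ gives $x_0x_0^*+x_1x_1^*+w_0w_0^*+w_1w_1^*=\Id$. Applying this to $e$, we find
\[ \big(|\alpha|^2+|g|^2\big)f=1. \]
This is an identity of Laurent polynomials. It is impossible, because $f$ has zeros in $\C\setminus\{0\}$. \qed

\appendix
\section{``Black boxes''}\label{app}

We state here the results quoted above. Every projection in $\mathfrak A=A_B\otimes\mathcal K$ is equivalent to one in a matrix algebra over $A_B$, and so defines a finitely generated projective module and a class in $K_0(A_B)$.

\subsection{Irrational tori}\label{bb:Rieffel}
Let $B$ be irrational. Then every element of $K_0(A_B)$ with positive canonical trace is the class of a projection, and two projections with the same class are equivalent \cite[Thms.~6.1 and~7.1]{R88}.

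\subsection{Rational tori}\label{bb:rational}
Let $B$ be rational, with $N$ as in Proposition~\ref{prop:rational}. Then $A_B$ is the algebra of continuous endomorphisms of a Hermitian vector bundle $\mathcal E$ of rank $N$ over $\T^d$. For $d=2$ see \cite[Sec.~3]{R83}. The general case follows by tensor products, because a change of basis of $\Z^d$ brings $B$ into block diagonal form with blocks of size at most two.

Taking ranges identifies equivalence classes of projections $P\in\mathfrak A$ with isomorphism classes of vector bundles over $\T^d$. The bundle of $P$ has rank $N\mathcal T(P)$, and $\precsim$ corresponds to embedding.

We use two standard facts on complex vector bundles over a $d$-dimensional CW complex \cite{Hu}. First, $\mathcal F$ embeds in $\mathcal F'$ if $k:=\rank\mathcal F'-\rank\mathcal F\ge\lfloor d/2\rfloor$, since the Stiefel manifold of embeddings of a fibre is $2k$-connected. Second, for $d\le3$ a bundle is determined by its rank and first Chern class, hence by its $K$-theory class.

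\subsection{Chern numbers}\label{bb:Elliott}
For every $B$, the $\Ch_I$, evaluated on matrix projections with rapidly decaying diagonals, define homomorphisms $K_0(A_B)\to\R$. Their common kernel is $\Z[E_1]$. This follows from Elliott's formula \cite{El} (see also \cite[Sec.~5.7]{PS}): there is an identification $K_0(A_B)\cong\Lambda^{\mathrm{even}}\Z^d$ sending $[E_1]$ to $1$, under which $\Ch_I$ is a non-zero multiple of the $I$-th coordinate plus a linear combination of the coordinates indexed by sets strictly containing $I$.

The statement also covers covariant Fermi-type projections when $\dim\hh=\infty$. Let $\pi_k\uparrow\Id$ be finite-rank projections in $\hh$. The blocks of $P$ are compact, so $\pi_kP\pi_k\to P$ in an exponentially weighted norm. For large $k$, the Riesz projections near $1$ of $(1-t)P+t\pi_kP\pi_k$ form a smooth path in this norm from $P$ to a matrix projection. Being conjugate to $P$, they lie in the ideal that $P$ generates in the algebra of exponentially localized covariant operators. This ideal is stable under the derivations $[X_j,\cdot]$, and $\mathcal T$ is a finite trace on it with $\mathcal T([X_j,\cdot])=0$. The usual integration by parts therefore shows that $\Ch_I$ is constant along the path.

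\subsection{The localization dichotomy}\label{bb:Bols}
The main theorem of \cite{Bols} concerns an exponentially localized projection $P$ on $\ell^2(\Z^2;\C^n)$. It states that $\Ind(P)=0$ if and only if there are an orthonormal basis $\{w_\alpha\}$ of $\Ran P$, points $x_\alpha\in\R^2$ and constants $C,\kappa>0$ with $\norm{w_\alpha(\gamma)}\le C\eu^{-\kappa|\gamma-x_\alpha|}$ for all $\alpha$ and $\gamma$. The Chern number is defined there as the index of a pair of projections, which equals $\Ind(P)$ up to sign \cite{ASS}.

\end{document}
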